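\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Bin}{\mathrm{Bin}}

\begin{document}
\title{Short Proofs for Generalized and Parameterized Trace Reconstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A trace of an $n$-bit string is what remains after its bits are deleted independently with probability $p$. Krishnamurthy, Mazumdar, McGregor and Pal bounded the number of traces needed to recover sparse strings, well-separated strings and matrices. We give short, self-contained proofs of their four headline theorems.
\begin{enumerate}
\item For every constant $p<1$, polynomially many traces determine a string with $k$ ones that lie $\Omega(k\log n)$ apart. This is the principal simplification. The original proof uses recursive clustering, length filters and a second recursion to remove bias. Ours uses two greedy scans of a trace and one quadratic statistic.
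\item The bounds $\exp(O(n^{1/4}\sqrt{\log n}))$ for arbitrary $\sqrt n\times\sqrt n$ matrices and $\exp(O(k^{1/3}\log^{2/3}n))$ for $k$-sparse strings are two cases of one second-moment calculation.
\item The $O(\log n)$ bound for random matrices holds because two traces are correctly aligned by their largest common submatrix.
\end{enumerate}
\end{abstract}

\section{Introduction}

Batu et al.~\cite{BKKM} asked how many independent traces are needed to recover an unknown $x\in\{0,1\}^n$. For constant deletion probability, De, O'Donnell and Servedio~\cite{DOS} and Nazarov and Peres~\cite{NP} proved the upper bound $\exp(O(n^{1/3}))$, and Chase~\cite{Chase} lowered the exponent to $\tilde O(n^{1/5})$. Burudgunte, Valiant and Wang~\cite{BVW} recently obtained a quasipolynomial bound; see also~\cite{OA2}. A recent preprint gives the lower bound $n^{\Omega(\log\log n)}$~\cite{OA1}, so a polynomial bound calls for a promise about $x$.

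Krishnamurthy, Mazumdar, McGregor and Pal~\cite{KMMP} studied such promises, together with a matrix version of the problem. Their paper has four headline results (its Theorems 1, 2, 4 and 5), and we reprove all four at full strength. The only outside facts we use are Hoeffding's inequality and Jensen's formula.

\subsection{Our Results}

Write $q=1-p$. We take $n$ and $p$ to be known, and ``with high probability'' means with probability $1-o(1)$ as $n\to\infty$. Like the original statements, the theorems concern the number of traces. Our decoders use exhaustive search, whereas the algorithms of~\cite{KMMP} for Theorems~\ref{thm:gap} and~\ref{thm:random} also run in polynomial time.

\subsubsection{Parameterizations}

\begin{theorem}\label{thm:sparse}
Suppose $q=\Omega(\sqrt{k^{-1}\log n})$. A string $x\in\{0,1\}^n$ with at most $k$ ones can be recovered with high probability from $\exp(O((k/q)^{1/3}\log^{2/3}n))$ traces.
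\end{theorem}

Corollary~\ref{cor:asym} gives the stronger form in which zeros and ones are deleted at different rates, and it needs no lower bound on $q$. For large $k$ and constant $p$, the much longer argument of~\cite{BVW} gives a better bound than Theorem~\ref{thm:sparse}.

The next theorem has by far the longest proof in~\cite{KMMP}.

\begin{theorem}\label{thm:gap}
For every constant $p<1$ there is a constant $c$ with the following property. If $x\in\{0,1\}^n$ has at most $k$ ones, with at least $ck\log n$ zeros between any two of them, then $x$ can be recovered with high probability from $O(n^{11})$ traces.
\end{theorem}

The closest later work is by Aamand, Liu and Narayanan~\cite{ALN}. They need only $O(n\log n)$ traces when the separation is $C\log^8n$, provided $p$ is a sufficiently small constant. Neither result implies the other, and we know of no proof of Theorem~\ref{thm:gap} besides the original.

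\subsubsection{Generalizations}

A trace of a matrix is obtained by deleting its rows and columns independently with probability $p$.

\begin{theorem}\label{thm:matrix}
Every $X\in\{0,1\}^{\sqrt n\times\sqrt n}$ can be recovered with high probability from $\exp(O(n^{1/4}\sqrt{p\log n}/q))$ traces.
\end{theorem}

Our proof gives this with $\sqrt q$ in place of $q$. For constant $p$, Zhong and Zhang~\cite{ZZ} reach $\exp(\tilde O(n^{3/14}))$ by a longer argument that builds on~\cite{Chase}.

\begin{theorem}\label{thm:random}
For constant $p<1$, a uniformly random $X\in\{0,1\}^{\sqrt n\times\sqrt n}$ can be recovered with high probability from $O(\log n)$ traces.
\end{theorem}

\subsection{Our Techniques}

For the three worst-case theorems it is enough to distinguish two given inputs. This reduction is standard~\cite{NP,CGLSZ}, and Lemma~\ref{lem:test} proves the form we need.

Theorems~\ref{thm:sparse} and~\ref{thm:matrix} keep the generating functions of~\cite{DOS,NP,KMMP} and shorten the estimates around them. An exact second-moment identity replaces the tail truncation and the modulus estimates. Jensen's formula replaces both the Borwein--Erd\'elyi theorem~\cite{BE} and the bivariate Littlewood lemma of~\cite{KMMP}. This use of Jensen's formula is known in one variable~\cite{DOS,BVW}.

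Theorem~\ref{thm:gap} is proved by a different route from the original, with three borrowed ideas. From~\cite{KMMP} we take the observations that sparsity bounds the length of a block in terms of its gaps, and that one can afford to require $O(\log n)$ specified ones to survive. From~\cite{ALN} we take the idea that two alignments with one-sided error, run from opposite ends, certify each other when they do not cross. Working at the first disagreement of two strings is common; see~\cite{PZ,Chase,BVW}. What we add is an explicit one-sided alignment along geometrically decreasing gaps, and a statistic that works even when one of the two alignments was designed for the wrong string. As a result, nothing about $x$ has to be learned before aligning.

For Theorem~\ref{thm:random} we keep the plan of~\cite{KMMP}, which is to identify corresponding rows and columns. A union bound replaces their block-sum and median test. Aligning by a largest common substructure is a familiar idea for random graphs; see~\cite{MS} for the reconstruction of random graphs from traces.

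\paragraph{Notation}
Logarithms are natural unless a base is shown, and $n$ is sufficiently large. We write $\Pr_x$ and $\E_x$ when the trace comes from input $x$. The \emph{origin} of a symbol, row or column of a trace is its index in the input. Hoeffding's inequality says that a sum of at most $\ell$ independent $\{0,1\}$ variables exceeds its mean by $\tau$ or more with probability at most $e^{-2\tau^2/\ell}$, and likewise for the lower tail.

\section{Sparsity and Binomial Thinning}\label{sec:sparse}

Sparse strings and matrices both fit the following model. Each of at most $2^n$ possible inputs $x$ is determined by a multiset $P_x$ of at most $n$ points of $\{0,\dots,K\}^d$, where $d\in\{1,2\}$. Each point $a\in P_x$ survives in a trace with probability $\sigma$. Given that it survives, it is seen as a point $\tilde a$ with independent coordinates $\tilde a_j\sim\Bin(a_j,q)$. The trace reveals the multiset $\tilde P$ of the points $\tilde a$. Different points may be arbitrarily dependent.

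\begin{proposition}[Thinned Points]\label{prop:thin}
Let $\mu=Kp/q$. In this model, $x$ can be recovered with high probability from
\[
\sigma^{-1}\exp\Big(O\big(\log n+\mu^{d/(d+2)}\log^{2/(d+2)}n\big)\Big)\quad\text{traces.}
\]
\end{proposition}

We first deduce the result for sparse strings.

\begin{corollary}\label{cor:asym}
Suppose zeros are retained with probability $q_0$ and ones with probability $q_1$. A string with at most $k$ ones can be recovered with high probability from $q_0^{-1}\exp(O(\log n+(k/q_1)^{1/3}\log^{2/3}n))$ traces.
\end{corollary}

\begin{proof}
As in~\cite{KMMP}, represent each zero by the number of ones before it. This multiset determines $x$. Apply Proposition~\ref{prop:thin} with $d=1$, $K=k$, $\sigma=q_0$ and $q=q_1$.
\end{proof}

Theorem~\ref{thm:sparse} is the case $q_0=q_1=q$. Its hypothesis forces $k=\Omega(\log n)$, so the term $\log n$ is absorbed. So is the factor $q^{-1}=\exp(O(q^{-1/3}))$.

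\subsection{Reduction to Testing}

\begin{lemma}[Testing]\label{lem:test}
Consider a class of at most $2^n$ inputs, and let $\Delta>0$. Suppose that for every two distinct inputs $x,y$ there is a complex-valued function $S$ of a trace with
\[
|\E_xS-\E_yS|\ge\Delta\qquad\text{and}\qquad \E_x|S|^2,\ \E_y|S|^2\le M .
\]
Then maximum likelihood recovers the input from $m\ge16nM/\Delta^2$ traces with probability at least $1-e^{-n}$.
\end{lemma}

\begin{proof}
Let $u,v$ be the trace distributions of $x,y$, and let $A=\sum\sqrt{uv}$, where sums run over all traces. By Cauchy--Schwarz,
\[
\Delta^2\le\sum(\sqrt u-\sqrt v)^2\cdot\sum|S|^2(\sqrt u+\sqrt v)^2\le(2-2A)\cdot4M ,
\]
so $A\le e^{-\Delta^2/(8M)}$. Apply Markov's inequality to the square root of the likelihood ratio. Given $m$ traces of $x$, the chance that $y$ is at least as likely as $x$ is at most $A^m\le e^{-2n}$. Now sum over $y$.
\end{proof}

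\subsection{Proof of Proposition~\ref{prop:thin}}

Fix $x\ne y$ and write $z^a=\prod_jz_j^{a_j}$. The polynomial
\[
f(z)=\sum_{a\in P_x}z^a-\sum_{a\in P_y}z^a
\]
is nonzero, has integer coefficients, and satisfies $|f|\le2n$ on the torus $|z_1|=\dots=|z_d|=1$.

By Jensen's formula, the mean of $\log|h|$ over the unit circle, for a nonzero univariate polynomial $h$, is at least the logarithm of the modulus of its lowest nonzero coefficient. Applied to one variable at a time, this shows that $\log|f|$ has nonnegative mean over the torus. For $0<\delta\le1$, the box $|\arg z_j|\le\pi\delta$ has normalized measure $\delta^d$. If $z$ maximizes $|f|$ on the box, then $0\le\delta^d\log|f(z)|+\log(2n)$. That is,
\[
|f(z)|\ge(2n)^{-1/\delta^d}.
\]

Put $w_j=(z_j-p)/q$ and $S=\sum_{\tilde a\in\tilde P}w^{\tilde a}$. Since $|z_j-p|^2=q^2+p|1-z_j|^2$, we have
\[
p+qw_j=z_j,\qquad p+q|w_j|^2=1+\frac pq|1-z_j|^2\le e^{\pi^2\delta^2p/q}.
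\]
Recall that $\E\,\zeta^{\Bin(b,q)}=(p+q\zeta)^b$. The first identity therefore gives $\E_xS-\E_yS=\sigma f(z)$. The second, with Cauchy--Schwarz, gives under either input
\[
\E|S|^2\le n\,\E\sum_{\tilde a\in\tilde P}|w^{\tilde a}|^2\le\sigma n^2e^{d\pi^2\mu\delta^2}.
\]
By Lemma~\ref{lem:test}, it suffices to have $16n^3\sigma^{-1}(2n)^{2/\delta^d}e^{d\pi^2\mu\delta^2}$ traces. Take $\delta=1$ if $\mu\le\log n$, and $\delta=(\mu^{-1}\log n)^{1/(d+2)}$ otherwise. \qed

\section{Well-Separated Sequences}\label{sec:gap}

Set $B=\lceil2/q^2\rceil$ and $c=14B/q^2$. Call a string \emph{separated} if any two of its ones have at least $ck\log n$ zeros between them, where $k$ is its number of ones. Nothing is assumed about the first and last runs of zeros. Every string covered by Theorem~\ref{thm:gap} is separated, so it suffices to prove the following.

\begin{theorem*}[Restatement of Theorem~\ref{thm:gap}]
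Maximum likelihood over the separated strings recovers $x$ from $\lceil256n^{11}/q^4\rceil$ traces with probability at least $1-e^{-n}$.
\end{theorem*}

\subsection{Overview}

A stretch of $x$ whose gaps are all $O(g)$ has length $O(kg)$. Positions within it fluctuate by $O(\sqrt{kg\log n})$ in a trace, which is a small fraction of $g$. So we can jump across the stretch and land inside a prescribed gap of length $g$. We reach any chosen one by $O(\log n)$ such jumps, into gaps of geometrically decreasing length. A deleted one may make us overshoot, but we almost never stop short.

To distinguish two strings, we approach their first disagreement in this way from both ends of the trace, and count the symbols left in between.

\subsection{Locating a One}

A \emph{scan} is a list $(d_0,\dots,d_r)$ of nonnegative integers. It reads a trace from the left. In step $i$ it discards the next $d_i$ symbols, whatever they are, and then reads up to and including the next one. Let $\lambda$ be the origin of the symbol at which the last step ends, with $\lambda=\infty$ if the trace runs out. The event $\lambda=a$ depends only on the first $a$ bits of the input and on which of them are retained.

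\begin{lemma}[One-Sided Scan]\label{lem:scan}
If $x$ is separated and $x_s=1$, there is a scan with
\[
\Pr\nolimits_x[\lambda<s]\le n^{-6}\qquad\text{and}\qquad\Pr\nolimits_x[\lambda=s]\ge1/n .
\]
\end{lemma}

\begin{proof}
For a one at position $a$, let $g(a)$ be the length of the run of zeros just before it, except that $g=\infty$ for the first one of $x$. Start at $s$. From the current one $a$, move left to the nearest one $a'$ with $g(a')\ge Bg(a)$, and repeat until the first one of $x$ is reached. Call the positions visited $a_0<\dots<a_r=s$. For $i\ge1$ put $g_i=g(a_i)$ and $\ell_i=a_i-a_{i-1}$. Then
\[
r\le1+\log_Bn\qquad\text{and}\qquad\ell_i\le Bkg_i .
\]
The first bound holds because $n\ge g_1\ge B^{r-1}$ when $r\geq1$. The second holds because every one $a$ in $(a_{i-1},a_i]$ has $g(a)+1\le Bg_i$.

The one just before $a_i$ is at position $b_i=a_i-g_i-1$. Let $U_i$ and $V_i$ count the retained bits with origins in $(a_{i-1},b_i]$ and $(a_{i-1},a_i)$, respectively. Their means differ by $qg_i$. Let $\theta_i$ be the midpoint of these means. Our scan is
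\[
d_0=0,\qquad d_i=\lfloor\theta_i\rfloor\quad(1\le i\le r).
\]
By Hoeffding's inequality, each of the events $U_i>\theta_i$ and $V_i<\theta_i$ has probability at most
\[
\exp\Big(-\frac{q^2g_i^2}{2\ell_i}\Big)\le\exp\Big(-\frac{q^2g_i}{2Bk}\Big)\le n^{-7}.
\]
So, except with probability $n^{-6}$, we have $U_i\le d_i\le V_i$ for all $i\geq 1$. Assume this.

We claim that step $i$ never ends at an origin before $a_i$, and that it ends exactly at $a_i$ if $a_0,\dots,a_i$ are all retained. This is clear for $i=0$. For $i\ge1$, by induction, every retained bit up to $a_{i-1}$ has been read when step $i$ begins. Discarding $d_i\ge U_i$ further symbols uses up every retained bit up to $b_i$. Only zeros lie between $b_i$ and $a_i$, so the step cannot end before $a_i$. If step $i-1$ ended exactly at $a_{i-1}$ and $a_i$ is retained, then $d_i\le V_i$ ensures that $a_i$ is not discarded, so step $i$ ends there.

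The claim gives the first bound. Since $B\ge q^{-2}$, it also gives
\[
\Pr\nolimits_x[\lambda=s]\ge q^{r+1}-n^{-6}\ge q^2n^{-1/2}-n^{-6}\ge1/n.\qedhere
\]
\end{proof}

\subsection{Distinguishing Two Strings}

Let $x\ne y$ be separated, and let $t$ be the first position where they differ. Name them so that $x_t=1$ and $y_t=0$. Let $s$ be the position of the last one before $t$.

Run the scan that Lemma~\ref{lem:scan} gives for $x$ and $s$, and let $\lambda$ be the origin where it ends. If there is no one before $t$, put $s=\lambda=0$ instead, a position before the start of the trace. The strings agree up to position $s$, so
\begin{equation}\label{eq:left}
\Pr[\lambda<s]\le n^{-6},\qquad\Pr[\lambda=s]\ge1/n\qquad\text{under both $x$ and $y$.}
\end{equation}
Apply the lemma also to the reversal of $x$, with target $t$. This gives a scan from the right. Let $\rho$ be the origin where it ends, with $\rho=-\infty$ if the trace runs out. Then
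\begin{equation}\label{eq:right}
\Pr\nolimits_x[\rho>t]\le n^{-6},\qquad\Pr\nolimits_x[\rho=t]\ge1/n,\qquad\Pr\nolimits_y[\rho=t]=0 .
\end{equation}
The last equality holds because a scan can end only at a one.

The origins are hidden, but the trace shows whether $\lambda<\rho$. In that case it also shows the number $W$ of symbols strictly between the two stopping points. With $h=t-s-1$, define
\[
S=\frac1n-\Big(\frac Wq-h\Big)^2+\frac{pW}{q^2}\quad\text{if }\lambda<\rho,\qquad S=0\quad\text{otherwise.}
\]
Note that $|S|\le2n^2/q^2$.

Fix $a<b$. The events $\lambda=a$ and $\rho=b$ depend on deletions in $[1,a]$ and $[b,n]$, respectively. They are therefore independent, and given both, $W\sim\Bin(b-a-1,q)$. In expectation the term $pW/q^2$ then cancels the variance of $W/q$. Hence, under either string,
\begin{equation}\label{eq:mean}
\E S=\sum_{a<b}\Pr[\lambda=a]\,\Pr[\rho=b]\,\Big(\frac1n-\big((b-a)-(t-s)\big)^2\Big).
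\end{equation}

\paragraph{Under $x$.}
There are no ones strictly between $s$ and $t$. So the only pair with $s\le a<b\le t$ that can occur is $(s,t)$, and it contributes at least $n^{-3}$ to~\eqref{eq:mean}. By~\eqref{eq:left} and~\eqref{eq:right}, the other pairs have total probability at most $2n^{-6}$, and for each of them the last factor is at least $-n^2$. Thus
\[
\E_xS\ge n^{-3}-2n^{-4}.
\]

\paragraph{Under $y$.}
The terms $1/n$ in~\eqref{eq:mean} add up to $\Pr_y[\lambda<\rho]/n\le(n^{-6}+\Pr_y[\rho>s])/n$. Of the subtracted squares, keep only those with $a=s$. They equal $(b-t)^2$, which is at least $1$ because $\rho\ne t$. By~\eqref{eq:left} they subtract at least $\Pr_y[\rho>s]/n$. Thus
\[
\E_yS\le n^{-7}.
\]

Lemma~\ref{lem:test} now applies with $\Delta=n^{-3}/2$ and $M=4n^4/q^4$. This proves Theorem~\ref{thm:gap}. \qed

\section{Reconstructing Arbitrary Matrices}

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
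Represent each entry of $X$ that equals one by the number of rows above it and the number of columns to its left. The entry survives with probability $q^2$, and given that it does, these two numbers are thinned independently. So Proposition~\ref{prop:thin} applies with $d=2$, $\sigma=q^2$ and $\mu=\sqrt n\,p/q$. It shows that
\[
q^{-2}\exp\big(O(\log n+\sqrt{\mu\log n})\big)
\]
traces suffice. We have $\log(1/q)=\log(1+p/q)\le\sqrt{p/q}$. So for $\mu\ge\log n$ the bound is $\exp(O(\sqrt{\mu\log n}))$, and $\sqrt{\mu\log n}=n^{1/4}\sqrt{(p/q)\log n}$, as required.

For $\mu<\log n$, we wait for a trace of full size. Each trace has full size with probability $q^{2\sqrt n}\ge e^{-2\mu}$. With $\lfloor e^{3\sqrt{\mu\log n}}\rfloor$ traces we fail with probability at most $\min\{2\mu,\ \exp(-\frac12e^{\sqrt{\mu\log n}})\}$. The first term is $o(1)$ if $\mu\le(\log n)^{-1/2}$, and the second is $o(1)$ otherwise.
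\end{proof}

\section{Reconstructing Random Matrices}

Put $N=\sqrt n$. An \emph{alignment} of two traces is a choice of $u$ rows and $v$ columns in each, such that the two $u\times v$ submatrices are equal. Its \emph{area} is $uv$. It pairs the chosen rows in order, and likewise the columns. A pair is \emph{false} if its members have different origins, and a cell is false if its row pair or column pair is false. The \emph{true alignment} uses the set $R$ of rows and the set $C$ of columns that survive in both traces.

\begin{lemma}[Largest Alignment]\label{lem:align}
With probability $1-e^{-\Omega(N)}$, the true alignment of two independent traces of a random $X$ is the unique alignment of largest area.
\end{lemma}

\begin{proof}
By Hoeffding's inequality we may fix the deletions and assume $|R|,|C|\ge q^2N/2$. Each of the following then holds with probability $1-e^{-\Omega(N)}$ over $X$.
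\begin{enumerate}
\item[(a)] Any two distinct rows of $X$ agree on at most $2|C|/3$ columns of $C$, and symmetrically for columns and $R$. This is Hoeffding's inequality with a union bound.
\item[(b)] No alignment has more than $5N$ false cells. To see this, fix one of the at most $2^{4N}$ choices of rows and columns. The resulting map between positions of $X$ is injective and preserves lexicographic order, so it has no cycles other than fixed points. The equalities required by the false cells thus form disjoint paths. If there are $F$ of them, they all hold with probability $2^{-F}$. A union bound gives failure probability at most $2^{-N}$.
\end{enumerate}
Consider an alignment with $uv\ge|R||C|$. Then $u,v\ge q^4N/4$. By (b), it has at most $D=20/q^4$ false row pairs and at most $D$ false column pairs. If some row pair is false, its two rows agree on all the correctly paired columns. Then (a) gives
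\[
uv\le(|R|+D)(2|C|/3+D)<|R||C|,
\]
a contradiction. The same applies to columns. So no pair is false, and the alignment lies inside $R\times C$. By its area, it is all of $R\times C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Take $m=\lceil3q^{-2}\log n\rceil$ traces. Two given lines of $X$ (rows or columns) fail to survive together in any trace with probability $(1-q^2)^m\le n^{-3}$. So with high probability every two lines survive together somewhere, and Lemma~\ref{lem:align} holds for every pair of traces. The largest alignments then group the rows of all the traces by origin. Any two groups meet in some trace, which reveals their order. The same holds for columns. Every observed entry now has a known position in $X$, and every entry is observed.
\end{proof}

\section{Conclusion}

The separation promise enters only in Lemma~\ref{lem:scan}, which locates a given one with one-sided error and hits it exactly with inverse-polynomial probability. The rest of the proof of Theorem~\ref{thm:gap} would apply to any class of strings that has such scans from both ends. It would be interesting to find a similar procedure for polylogarithmic separation and every constant $p$, which would extend the polynomial bound of~\cite{ALN} beyond small deletion rates.

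\begin{thebibliography}{99}
\bibitem{ALN} A. Aamand, A. Liu and S. Narayanan. Near-optimal trace reconstruction for mildly separated strings. arXiv:2411.18765.
\bibitem{BKKM} T. Batu, S. Kannan, S. Khanna and A. McGregor. Reconstructing strings from random traces. SODA 2004.
\bibitem{BE} P. Borwein and T. Erd\'elyi. Littlewood-type problems on subarcs of the unit circle. Indiana Univ. Math. J. 46, 1997.
\bibitem{BVW} A. Burudgunte, P. Valiant and H. Wang. Quasipolynomial trace reconstruction. arXiv:2607.04073.
\bibitem{Chase} Z. Chase. New upper bounds for trace reconstruction. arXiv:2009.03296.
\bibitem{CGLSZ} K. Cheng, E. Grigorescu, X. Li, M. Sudan and M. Zhu. On $k$-mer-based and maximum likelihood estimation algorithms for trace reconstruction. arXiv:2308.14993.
\bibitem{DOS} A. De, R. O'Donnell and R. Servedio. Optimal mean-based algorithms for trace reconstruction. arXiv:1612.03148.
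\bibitem{KMMP} A. Krishnamurthy, A. Mazumdar, A. McGregor and S. Pal. Trace reconstruction: generalized and parameterized. arXiv:1904.09618.
\bibitem{MS} A. McGregor and R. Sengupta. Graph reconstruction from random subgraphs. ICALP 2022.
\bibitem{NP} F. Nazarov and Y. Peres. Trace reconstruction with $\exp(O(n^{1/3}))$ samples. arXiv:1612.03599.
\bibitem{OA1} OpenAI. Quantitative lower bounds for trace reconstruction. Preprint, github.com/openai/math, September 2026.
\bibitem{OA2} OpenAI. A latest-anchor induction with spectrally compact masks for worst-case trace reconstruction. Preprint, github.com/openai/math, October 2026.
\bibitem{PZ} Y. Peres and A. Zhai. Average-case reconstruction for the deletion channel: subpolynomially many traces suffice. arXiv:1708.00854.
\bibitem{ZZ} W. Zhong and X. Zhang. Trace reconstruction of matrices and hypermatrices. arXiv:2407.11795.
\end{thebibliography}

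\end{document}
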